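\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}

\title{Loop erasure and local times for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the loop erasure of every real L\'evy process with continuous resolvent densities. For stable processes it is the scaling limit of loop-erased random walk. Given this path, the local times are those of the loops of a loop soup that meet it. For spectrally negative processes without Gaussian part we find the law of the path in terms of the scale function $W$. It is almost surely a finite union of intervals if and only if $W'$ is not square integrable at $0$. For stable processes this gives a phase transition at index $3/2$. Above it, a set of cut points of dimension $2\alpha-3$ appears, with probability $\Gamma(\alpha)\Gamma(\alpha-1)/\Gamma(2\alpha-3)$.
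\end{abstract}

\section{Introduction}

The local times $l(a,t)$ of a spectrally negative L\'evy process (SNLP) of unbounded variation are governed by its scale function $W$. Li and Zhou \cite{LZ} proved that, for $c<x<b$,
\begin{equation}\label{LZ}
\Em_x\Big(\exp\Big(-\sum_j p_j\,l(a_j,\tau_b^+)\Big);\tau_b^+<\tau_c^-\Big)=\frac{\sW(x,c)}{\sW(b,c)},
\end{equation}
where $\tau_b^+,\tau_c^-$ are the first passage times and $\sW(x,y)=W(x-y)+\sum_jp_jW(x-a_j)\sW(a_j,y)$. They also identified $\sW(b,c)/W(b-c)$ with the determinant that defines the permanental process and the loop soup of \cite{EK,FR}. Together, these identities say that the local times in \eqref{LZ} are those of the loops that meet the segment $[x,b]$. In the stable case a description by a stochastic Volterra equation was later found by Xu \cite{Xu}.

For Markov chains the reason behind such a statement is well known. A trajectory consists of its loop erasure and of the loops of a soup that meet it \cite{LeJan,Law18}. Lupu \cite{Lupu} developed this picture for one-dimensional diffusions. For a diffusion, and for an SNLP moving upwards, the loop erasure is just a segment. If the target lies below the starting point, or if there are jumps of both signs, it should be a random self-avoiding path with jumps. To our knowledge this path has not been constructed or described before. Scaling limits of loop-erased walks are known in dimensions two and three \cite{LSW,Koz}, and Cao \cite{Cao} constructed loop erasures of symmetric diffusions on resistance spaces. Loop-erased walks with heavy-tailed steps were recently studied by simulation in \cite{XPFD}.

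In this paper we construct the path for all L\'evy processes with continuous resolvent densities, prove that it is a universal scaling limit, and extend the loop interpretation of \eqref{LZ} to all these processes. Our main result is that the model is exactly solvable for SNLPs without Gaussian part. On its way down, the loop erasure climbs along intervals and jumps from each one to a lower one, and the law of these intervals is an explicit product. Almost surely there are only finitely many of them if and only if
\[
\int_0^1W'(t)^2\,dt=\infty .
\]
When the integral converges they may accumulate on a set of cut points, whose probability and dimension we compute. For symmetric steps the behaviour is different, and we show that the length grows with an exponent between $\alpha-1$ and $(\alpha+1)/3$. We do not determine this exponent.

The construction uses Cao's idea of partial erasure and Schramm's argument against quasi-loops \cite{Sch}, which we adapt to non-symmetric processes with jumps. The exact solution rests on the fact that the Green determinant of an SNLP is a product over neighbouring points.

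Section \ref{sec:pre} fixes the notation. Section \ref{sec:main} states the results and ends with examples. All proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

Let $X$ be a real L\'evy process, with law $\Pm_x$ when $X_0=x$. Put $T_A=\inf\{t\ge0:X_t\in A\}$ and $T_y=T_{\{y\}}$. We assume throughout that the $q$-resolvents, $q>0$, have bounded continuous densities $u^q$. This holds exactly when $X$ is not compound Poisson and $0$ is regular for itself. It covers all SNLPs of unbounded variation and all stable processes of index $\alpha>1$. Then
\begin{equation}\label{hit}
\Em_xe^{-qT_y}=u^q(y-x)/u^q(0)>0,
\end{equation}
and there are local times with $\Em_x\int_0^\infty e^{-qt}l(a,dt)=u^q(a-x)$; see \cite[Chapters II and V]{Ber}. We do not need their continuity in $a$. Write $G^A(x,y)=\Em_x\,l(y,T_A)$.

Fix $x\ne z$, let $T=T_z$, and let $\Pm=\Pm_x(\,\cdot\mid T<\infty)$. For a locally finite set $F\ni x,z$, the \emph{trace} on $F$ is the finite sequence of points of $F$ visited up to time $T$, with immediate repetitions removed. Let $\gamma_F$ be its chronological loop erasure. To \emph{erase a sequence at} $v$ means to delete everything after the first visit to $v$, up to and including the last one.

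We identify a finite sequence $\omega$ with the set $\{(\omega_i,\omega_j):i\le j\}\subset\R^2$. Let $\sd$ be the Hausdorff distance between compact subsets of $\R^2$, for the maximum norm. A \emph{simple path} $\gamma=(K,\preceq)$ from $x$ to $z$ is a compact subset of $\R^2$ that is a total order $\preceq$ on a compact set $K\subset\R$, with least element $x$ and greatest element $z$. Thus convergence for $\sd$ records both the points visited and the order of the visits.

Suppose now that $X$ is an SNLP of unbounded variation, with Laplace exponent $\psi$, Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$ on $(-\infty,0)$. The Esscher transform at the largest root of $\psi$ does not change the law of the stopped path under $\Pm$. So we always assume that $X$ does not drift to $-\infty$. The scale function $W$ is continuous, vanishes on $(-\infty,0]$ and has Laplace transform $1/\psi$. On $(0,\infty)$ it is $C^1$, and $r:=W'/W$ is positive and nonincreasing. The Green function of an interval $(s,t)$ is
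\begin{equation}\label{green}
G_{(s,t)}(x,y)=\frac{W(x-s)W(t-y)}{W(t-s)}-W(x-y).
\end{equation}
The first term becomes $W(t-y)$ if $s=-\infty$, and $W(x-s)$ if $t=\infty$. These facts can be found in \cite{KKR}. Extended by zero outside $(s,t)^2$, the function \eqref{green} is continuous. Finally, define the jump measure $J(du,dv)=du\,\Pi(dv-u)$.

\section{Main results}\label{sec:main}

\subsection{The loop erasure and the local times}

Let $v_1=x,\ v_2=z,\ v_3,\dots$ be a dense sequence of distinct points, and put $D_k=\{v_1,\dots,v_k\}$. Let $\gamma^{(k)}$ be the trace on $D_k$, erased successively at $v_1,\dots,v_k$.

\begin{thm}[Existence and universality]\label{thm:exist}
\leavevmode
\begin{enumerate}
\item[(i)] Under $\Pm$, $\gamma^{(k)}$ converges in probability to a simple path $\gamma=(K,\preceq)$ from $x$ to $z$.
\item[(ii)] Let $F_n$ be locally finite sets with $\operatorname{dist}(y,F_n)\to0$ for every $y$, and let $x_n,z_n\in F_n$ tend to $x,z$. Then $\gamma_{F_n}$, for the process started at $x_n$ and conditioned to hit $z_n$, converges in law to $\gamma$. In particular the law of $\gamma$ does not depend on $(v_k)$.
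\item[(iii)] Let $X$ be strictly stable of index $\alpha\in(1,2]$. Let $S$ be an irreducible centred random walk on $\Z$ such that $S_{\lfloor s_n\rfloor}/n$ converges in law to $X_1-X_0$ for some $s_n\to\infty$. Let $\gamma_n$ be the loop erasure of $S$ run from $\lfloor nx\rfloor$ until it hits $\lfloor nz\rfloor$. Then $\gamma_n/n$ converges in law to $\gamma$.
\end{enumerate}
\end{thm}

We call $\gamma$ the loop erasure of $X$. Take $a_1,\dots,a_m$ among the points $v_k$, which is no restriction, and take $p_j\ge0$. Put $\Lambda=\operatorname{diag}(p_1,\dots,p_m)$ and $\mathbf G^A=(G^A(a_i,a_j))_{i,j}$.

\begin{thm}[Local times given the loop erasure]\label{thm:loc}
We have
\[
\Em\Big(\exp\Big(-\sum_jp_j\,l(a_j,T)\Big)\,\Big|\,\gamma\Big)=\frac{\det(I+\Lambda\mathbf G^K)}{\det(I+\Lambda\mathbf G^{\{z\}})}.
\]
\end{thm}

Here $\det(I+\Lambda\mathbf G^A)^{-1}$ is the Laplace transform of the occupation field of the loops avoiding $A$, in a soup of intensity one \cite{FR}. So the right side is the Laplace transform for the loops that avoid $z$ and meet $K$. For an SNLP and $z=b>x$ we have $K=[x,b]$, and we recover \eqref{LZ} with $c=-\infty$.

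\subsection{The law for spectrally negative processes}

In this subsection $X$ is an SNLP of unbounded variation with $\sigma=0$, started at $b$ and stopped at $T=T_c$, where $c<b$. A \emph{rod} of $\gamma$ is a maximal interval $[v,u]\subset K$, $v<u$, on which $\preceq$ agrees with $\le$. The points of $K$ that lie in no rod are the \emph{cut points}. They form a set $\cC$.

\begin{thm}[The law of the rods]\label{thm:law}
Almost surely the rods are disjoint, $K$ is the closure of their union, and two points not in the same rod are visited in decreasing order. There is a first rod $[b,u]$ and a last rod $[v,c]$. Consider $k\ge2$ intervals $[v_i,u_i]$ with
\[
v_1=b,\qquad u_k=c,\qquad v_i<u_i,\qquad u_{i+1}<v_i .
\]
\begin{enumerate}
\item[(i)] The $\Pm_b$-probability that $T<\infty$ and $K$ consists exactly of these rods is
\begin{equation}\label{law}
\prod_{i=1}^{k-1}W(v_i-u_{i+1})\,J(du_i,dv_{i+1}).
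\end{equation}
\item[(ii)] The intensity, under $\Pm_b$ and on $\{T<\infty\}$, of the $k$-tuples of rods that are not necessarily consecutive is
\begin{multline}\label{corr}
\prod_{i=1}^{k-1}W(v_i-u_{i+1})\Big(J(du_i,dv_{i+1})\\
+\int_{y,y'}J(du_i,dy)\,G_{(u_{i+1},v_i)}(y,y')\,J(dy',dv_{i+1})\Big).
\end{multline}
These measures determine the law of $\gamma$.
\end{enumerate}
\end{thm}

The next theorem decides when \eqref{law} carries all the mass. For $\lambda>0$ define $\phi(\lambda)\in[0,\infty)$ by
\begin{equation}\label{phi}
\frac1{\phi(\lambda)}=2\int_0^\infty e^{-\lambda t}\Big(W'(t)-\frac\lambda2W(t)\Big)^2dt=\frac1\pi\int_\R\frac{\theta^2\,d\theta}{|\psi(\lambda/2+i\theta)|^2}.
\end{equation}
The second equality is Plancherel's theorem for the derivative of $e^{-\lambda t/2}W(t)$.

\begin{thm}[Phase transition]\label{thm:cut}
\leavevmode
\begin{enumerate}
\item[(i)] If $\int_0^1W'(t)^2dt=\infty$, then almost surely $\cC=\emptyset$ and there are finitely many rods.
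\item[(ii)] If $\int_0^1W'(t)^2dt<\infty$, then $\Pm(\cC\neq\emptyset)>0$, and $\phi$ is the Laplace exponent of a possibly killed subordinator without drift. Moreover,
\begin{equation}\label{cutprob}
\int_0^\infty e^{-\lambda t}\,\Pm_{c+t}(T<\infty,\ \cC\ne\emptyset)\,dt=\frac{\lambda^2\phi(\lambda)}{\psi(\lambda)^2}.
\end{equation}
Almost surely on $\{\cC\ne\emptyset\}$, there are infinitely many rods, $\cC$ has Lebesgue measure zero, and
\[
\dim_H\cC=\liminf_{\lambda\to\infty}\frac{\log\phi(\lambda)}{\log\lambda}.
\]
\end{enumerate}
\end{thm}

The local times can now be read off from the gaps $(s,t)$ of $K$, that is, from the bounded components of its complement.

\begin{cor}\label{cor:loc}
If all $a_j$ lie in $(c,b)$, then
\[
\Em\Big(e^{-\sum_jp_jl(a_j,T)}\,\Big|\,\gamma\Big)=\Big(\lim_{y\to\infty}\frac{W(y-c)}{\sW(y,c)}\Big)\prod_{\text{gaps }(s,t)}\frac{\sW(t,s)}{W(t-s)}.
\]
\end{cor}
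\begin{proof}
Since there are no positive jumps, $\mathbf G^K$ is block triangular, with blocks $G_{(s,t)}$. By \cite[Section 3.3]{LZ}, the block for $(s,t)$ contributes the determinant $\sW(t,s)/W(t-s)$. The denominator in Theorem \ref{thm:loc} is the case $(s,t)=(c,\infty)$.
\end{proof}

\subsection{The length of the loop-erased walk}

Write $|\cdot|$ for the number of points.

\begin{thm}\label{thm:length}
Let $1<\alpha<2$.
\begin{enumerate}
\item[(i)] In Theorem \ref{thm:exist}(iii), suppose that $x>z$ and that $S$ has no upward step larger than $1$. Then $(\gamma_n/n,|\gamma_n|/n)$ converges in law to $(\gamma,\operatorname{Leb}K)$, and $\operatorname{Leb}K>0$ almost surely.
\item[(ii)] Let $S$ be a symmetric walk on $\Z$ whose step probabilities are comparable to $|y|^{-1-\alpha}$ for $y\neq0$. Let $\gamma_n$ be its loop erasure from $0$ to $n$. Then, for some constant $C$,
\[
C^{-1}n^{\alpha-1}\le\Em\,|\gamma_n\cap[0,n]|\le Cn^{(\alpha+1)/3}.
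\]
\end{enumerate}
\end{thm}

So the length is linear for one-sided jumps and polynomially smaller for symmetric jumps, for every $\alpha<2$. This agrees with the crossover at $\alpha=2$ observed in \cite{XPFD}.

\subsection{Examples}

Let $\psi(\lambda)=\lambda^\alpha$ with $1<\alpha<2$. Then $T<\infty$ almost surely, $W(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $\Pi(dy)=|y|^{-1-\alpha}dy/\Gamma(-\alpha)$. By \eqref{law}, the probability of exactly two rods is
\[
W(b-c)\int\big(|y|-(b-c)\big)^+\,\Pi(dy)=\frac{\sin\pi(\alpha-1)}{\pi(\alpha-1)}.
\]
The function $W'$ is square integrable at $0$ if and only if $\alpha>3/2$. In that case \eqref{phi} gives $\phi(\lambda)=\lambda^{2\alpha-3}\,\Gamma(\alpha)\Gamma(\alpha-1)/\Gamma(2\alpha-3)$. By scaling, $\Pm(\cC\ne\emptyset)$ does not depend on $b-c$, and Theorem \ref{thm:cut} yields the following.

\begin{cor}
For $1<\alpha\le3/2$, the loop erasure of the spectrally negative $\alpha$-stable process is almost surely a finite union of intervals. For $3/2<\alpha<2$,
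\[
\Pm(\cC\ne\emptyset)=\frac{\Gamma(\alpha)\Gamma(\alpha-1)}{\Gamma(2\alpha-3)},
\]
and on this event $\dim_H\cC=2\alpha-3$ almost surely.
\end{cor}

For $\psi(\lambda)=(1+\lambda)\log(1+\lambda)$, the last integral in \eqref{phi} diverges. The loop erasure is again a finite union of intervals.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Erasing loops in a prescribed order}

Let $P$ be a substochastic kernel on a countable set, with finite Green matrix $g$. For a path $\omega$ let $P(\omega)$ be the product of $P$ over its steps. For a finite set $A$ let $\Delta(A)=\det(g(a,a'))_{a,a'\in A}$. The next lemma is a form of the partial erasure theorem of \cite{Cao}. We include a short proof.

\begin{lem}\label{lem:erase}
Give weight $P(\omega)$ to each path from $y$ to $y'$, and erase successively at the points of a finite set $F$, in any fixed order. The image measure gives weight $P(\omega)\Delta(\omega\cap F)$ to each path that visits every point of $F$ at most once.
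\end{lem}
\begin{proof}
We use induction on $|F|$, for all kernels and endpoints at once. Add a point $v$ to $F$. The weight of a path avoiding $v$ does not change. Let $\omega$ visit $v$ once, and put $A=\omega\cap F$. Its preimages are obtained by inserting at $v$ a loop $\zeta$ that avoids $A$ and visits each point of $F$ at most once.

Use a superscript $A$ for the kernel killed on $A$. The Schur complement formula gives $\Delta(A\cup B)=\Delta(A)\Delta^A(B)$ for $B$ disjoint from $A$. So the preimages have total weight
\[
P(\omega)\Delta(A)\sum_\zeta P(\zeta)\Delta^A(\zeta\cap F).
\]
By the induction hypothesis for the killed kernel, the sum is the total weight $g^A(v,v)$ of the loops at $v$. Finally, $\Delta(A)g^A(v,v)=\Delta(A\cup\{v\})$.
\end{proof}

Erasing at all points, in any fixed order, therefore gives the weight $P(\omega)\Delta(\omega)$. This is also the weight of the chronological loop erasure \cite{Law18}.

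The trace of $X$ on $F$, run with the clock $\sum_{a\in F}l(a,\cdot)$, is a continuous-time chain. Let $Q$ be its rate matrix, and let $Q(\omega)$ be the product of the rates over the steps of $\omega$. Killed on $A\subset F$, this chain has Green function $G^A$. Applying the lemma to the jump chain killed at $z$ gives, for self-avoiding $\omega$,
\begin{equation}\label{weight}
\Pm_x(T<\infty,\ \gamma_F=\omega)=Q(\omega)\det\big(G^{\{z\}}(a,a')\big)_{a,a'\in\omega\setminus\{z\}}.
\end{equation}
In particular $\gamma^{(k)}$ has the law of $\gamma_{D_k}$.

\subsection{Proofs of Theorems \ref{thm:exist} and \ref{thm:loc}}

We treat the three parts of Theorem \ref{thm:exist} together. In (i) and (ii) put $Y=X$, and in (i) put $F_n=D_n$. In (iii) let $F_n=n^{-1}\Z$, and let $Y$ be $S/n$, run in continuous time at rate $s_n$. In each case $Y$ starts at $x_n$, $T=T_{z_n}$, and $\Pm$ is the law conditioned on $T<\infty$.

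For $\kappa>0$ put $\rho_0=0$ and $\rho_{m+1}=\inf\{t>\rho_m:|Y_t-Y_{\rho_m}|>\kappa\}$. We call the intervals $[\rho_m,\rho_{m+1})$ the $\kappa$-\emph{blocks}. The range of $Y$ over a block has diameter at most $2\kappa$.

\begin{lem}\label{lem:scheme}
\leavevmode
\begin{enumerate}
\item[(a)] For $\delta,\eta>0$ there is $\varepsilon>0$ such that, for large $n$ and all states with $|y-y'|\le\varepsilon$, the process started at $y$ hits $y'$ before moving by more than $\delta$, with probability at least $1-\eta$.
\item[(b)] For $\kappa,\eta>0$ there are $M,R$ such that $\Pm(T<\rho_M,\ \sup_{t\le T}|Y_t|\le R)\ge1-\eta$ for large $n$.
\item[(c)] If finite sets $F^n\subset F_n$ containing $x_n,z_n$ converge point by point to a finite set $F$, then the trace of $Y$ on $F^n$ converges in law to the trace of $X$ on $F$.
\end{enumerate}
\end{lem}
\begin{proof}
In all cases $Y$ converges to $X$ in the Skorokhod space, and its resolvent densities $u_n^q$ converge to $u^q$ locally uniformly. For the walk, with characteristic function $\chi$, this follows from
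\[
u_n^q(y)=\frac1{2\pi}\int_{-\pi n}^{\pi n}\frac{e^{-i\theta y}\,d\theta}{q+s_n(1-\chi(\theta/n))}.
\]
Indeed, $\operatorname{Re}(1-\chi)$ is regularly varying of index $\alpha$ at $0$ and positive elsewhere on $[-\pi,\pi]$. By Potter's bounds the integrand is dominated by $C(1+|\theta|)^{-(1+\alpha)/2}$. Now \eqref{hit} and Skorokhod tightness give (a).

The unconditioned probability of $\{T<\infty\}$ converges to $\Pm_x(T_z<\infty)$. For the walk both equal one, and for $Y=X$ this follows from (a) and the strong Markov property. Since $\Em e^{-qT}$ also converges for each $q>0$, the time $T$ is tight under $\Pm$. This gives (b).

For (c), fix $a\in F^n$. The discounted transition probabilities $h_q(a,a')$ of the trace solve
\[
\sum_{a'\ne a}h_q(a,a')u_n^q(w-a')=u_n^q(w-a),\qquad w\in F^n\setminus\{a\}.
\]
The limiting matrix is the Green matrix of a finite killed chain, so it is invertible and $h_q$ converges. Tightness of $T$ allows us to let $q\to0$.
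\end{proof}

A sequence $\omega$ has a $(\delta,\varepsilon)$-\emph{quasi-loop} if $|\omega_i-\omega_k|\le\varepsilon$ and $|\omega_j-\omega_i|>\delta$ for some $i<j<k$.

\begin{lem}\label{lem:quasi}
For $\delta,\eta>0$ there is $\varepsilon>0$ such that, for large $n$ and every $F$ with $x_n,z_n\in F\subset F_n$, the path $\gamma_F$ has a $(\delta,\varepsilon)$-quasi-loop with probability at most $\eta$.
\end{lem}
\begin{proof}
Use blocks with $\kappa=\delta/4$, and take $M$ from Lemma \ref{lem:scheme}(b). Erase the loops of the trace chronologically, and label each point with the time at which it was appended. For $l<m<M$, let $A_{l,m}$ be the set of points present at time $\rho_m$ that were appended in block $l$. Let $\theta_{l,m}$ be the first time from $\rho_m$ on at which $Y$ is within $\varepsilon$ of $A_{l,m}$. Let $\theta$ be the first time at which $Y$ is within $\varepsilon'$ of $z_n$.

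By Lemma \ref{lem:scheme} and the strong Markov property, we can choose $\varepsilon'<\kappa$ and then $\varepsilon<\varepsilon'/2$ so that the following hold with probability at least $1-\eta$:
\begin{itemize}
\item $T<\rho_M$;
\item after $\theta$, the process hits $z_n$ before moving by more than $\kappa$;
\item after each finite $\theta_{l,m}$, it hits $A_{l,m}$ before moving by more than $\varepsilon'/2$.
\end{itemize}
Suppose that, on this event, $\omega=\gamma_F$ has a quasi-loop $i<j<k$, appended at times $t_i<t_j<t_k$. These times lie in distinct blocks. Let $l$ and $m$ be the blocks of $t_i$ and $t_k$. Then $\omega_i\in A_{l,m}\subset\{\omega_0,\dots,\omega_{j-1}\}$ and $t_j<\theta_{l,m}\le t_k$.

As $\omega_j$ is never erased, $Y$ avoids $A_{l,m}$ during $(t_j,T]$. So $T$ occurs before the hit of $A_{l,m}$ that follows $\theta_{l,m}$. Hence some $a\in A_{l,m}$ is within $\varepsilon'$ of $z_n$. The point $a$ was visited before $t_j$ and not before $\theta$, so $|a-\omega_j|\le2\kappa$. Also $|a-\omega_i|\le2\kappa$. This contradicts $|\omega_j-\omega_i|>4\kappa$.
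\end{proof}

Let $F\subset F_n$ be finite and contain $x_n,z_n$. Erase the trace on $F_n$ at the points of $F$, and call the result $\Gamma$. Let $\gamma'$ be the subsequence of points of $\Gamma$ that lie in $F$. Let $\gamma''$ be obtained by erasing $\Gamma$ at the remaining points of $F_n$. By Lemma \ref{lem:erase}, $\gamma'$ and $\gamma''$ have the laws of $\gamma_F$ and $\gamma_{F_n}$.

\begin{lem}\label{lem:couple}
For $\delta>0$ there are $\varepsilon_0,R>0$ such that $\Pm(\sd(\gamma',\gamma'')>2\delta)\le\delta$ for large $n$, whenever $F$ is $\varepsilon_0$-dense in $[-R,R]$.
\end{lem}
\begin{proof}
Choose $\varepsilon\le\delta/6$ such that $\gamma'$ has no $(\delta,4\varepsilon)$-quasi-loop, with probability at least $1-\delta/2$. By Lemma \ref{lem:scheme}(a) and (b), we can choose $R$ and $\varepsilon_0$ so that, with probability at least $1-\delta/2$, every $\varepsilon$-block starting before $T$ contains a visit to $F$. Assume both events.

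A piece of $\Gamma$ between consecutive points of $F$ is an unbroken piece of the original trace. Its interior points are visited in at most two blocks, each of which contains a visit to one of its ends. So the piece stays first within $2\varepsilon$ of its initial point and then within $2\varepsilon$ of its final point. Thus there is a nondecreasing surjection $\iota$ of indices with $|\Gamma_s-\gamma'_{\iota(s)}|\le2\varepsilon$, and $\sd(\Gamma,\gamma')\le2\varepsilon$.

If $\Gamma_s=\Gamma_t$ with $s<t$, then $|\gamma'_{\iota(s)}-\gamma'_{\iota(t)}|\le4\varepsilon$. Since there is no quasi-loop, $\Gamma$ stays within $\delta+4\varepsilon$ of $\Gamma_s$ on $[s,t]$. The path $\gamma''$ is obtained from $\Gamma$ by deleting disjoint loops of this kind. Hence $\sd(\Gamma,\gamma'')\le\delta+4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $k<n$, the pair $(\gamma^{(k)},\gamma^{(n)})$ is the pair $(\gamma',\gamma'')$ for $F=D_k$. So $\gamma^{(k)}$ is Cauchy in probability and converges to a compact set $\gamma\subset\R^2$. Pass to an almost surely convergent subsequence. The limit is a reflexive and total relation on $K=\lim\gamma^{(k)}$, the limit of the sets of visited points.

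Suppose that $(y,y')$ and $(y',y)$ both lie in $\gamma$, with $|y-y'|>2\delta$. Then for every $\varepsilon$ the path $\gamma^{(k)}$ eventually has a $(\delta,\varepsilon)$-quasi-loop. By Lemma \ref{lem:quasi} and Fatou's lemma this has probability zero. So the relation is antisymmetric. Consequently:
\begin{equation}\label{order}
\text{if $y\prec y'$, then points tending to $y$ eventually precede points tending to $y'$.}
\end{equation}
This implies transitivity and proves (i).

For (ii) and (iii), choose $F^n\subset F_n$ converging point by point to $D_k$. By Lemma \ref{lem:scheme}(c), $\gamma_{F^n}$ converges in law to $\gamma^{(k)}$. By Lemma \ref{lem:couple}, the Prokhorov distance between $\gamma_{F^n}$ and $\gamma_{F_n}$ tends to $0$ as $n\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Take $k$ with all $a_j\in D_k$, and restrict $Q$ to $V=D_k\setminus\{z\}$. The exponential weight adds killing at rate $p_j$ at $a_j$. By Lemma \ref{lem:erase}, this replaces $G^{\{z\}}=(-Q)^{-1}$ by $(\Lambda-Q)^{-1}$ in \eqref{weight}, where $\Lambda$ is extended by zero. Jacobi's identity for complementary minors gives, on $\{\gamma^{(k)}=\omega\}$,
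\[
\Em\big(e^{-\sum p_jl(a_j,T)}\mid\gamma^{(k)}\big)
=\frac{\det(\Lambda-Q)_{V\setminus\omega}}{\det(-Q)_{V\setminus\omega}}\cdot\frac{\det(-Q)}{\det(\Lambda-Q)}
=\frac{\det(I+\Lambda\mathbf G^\omega)}{\det(I+\Lambda\mathbf G^{\{z\}})}.
\]
Multiply by a bounded continuous function of $\gamma^{(k)}$ and let $k\to\infty$. It remains to check that $G^A(y,y')$ is continuous in $A$ for the Hausdorff distance.

If $A$ and $A'$ are at distance at most $\varepsilon$, the strong Markov property gives
\[
G^{A'}(y,y')-G^A(y,y')\le\sup_{|w-w'|\le\varepsilon}G^{\{w'\}}(w,y')\le\sup_{|w-w'|\le\varepsilon}G^{\{w'\}}(w,w).
\]
The last step is the maximum principle for the dual process. Under $\Pm_w$ the variable $l(w,T_{w'})$ is exponential, and by \eqref{hit} it tends to $0$ in probability as $w'-w\to0$. So its mean tends to $0$.
\end{proof}

\subsection{The solution on a lattice}

We now work in the setting of Theorems \ref{thm:law} and \ref{thm:cut}. Let $\gamma_h$ be the loop erasure of the trace on $c+h\Z$. The starting point is a lattice point that tends to $b$ as $h\to0$; we denote it by $b$ too. By Theorem \ref{thm:exist} and Skorokhod's representation, we may assume that $\gamma_h\to\gamma$ almost surely along any given sequence $h\to0$. Put $\nabla W(t)=W(t+h)-W(t)$.

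The trace is a random walk that is skip-free upwards, as in \cite{Vid}. Its upward rate is $1/W(h)$, because $G^{\{h\}}(0,0)=W(h)$. Let $\nu_h(t)$ be the rate of a downward jump of size $t$, and put $\Pi_h=h^{-1}\sum_t\nu_h(t)\delta_{-t}$.

By \eqref{green}, the function $W$ on $h\Z$ satisfies $QW=\mathbf 1_{\{0\}}$. Hence the walk with rates $Q/h$ has Laplace exponent
\[
\Big(h\sum_{t\in h\Z}e^{-\lambda t}W(t)\Big)^{-1}\longrightarrow\psi(\lambda).
\]
It therefore converges in law to $X$. By \cite[Theorem 8.7]{Sato}, $\Pi_h\to\Pi$ weakly away from $0$, and
\begin{equation}\label{nogauss}
\lim_{\varepsilon\to0}\limsup_{h\to0}\int_{|y|\le\varepsilon}y^2\,\Pi_h(dy)=0,
\end{equation}
since $\sigma=0$. In particular $\sum_{v<u}\nu_h(u-v)\delta_{(u,v)}\to J$ vaguely off the diagonal.

The \emph{rods} of $\gamma_h$ are its maximal runs of upward steps, where a run may consist of a single point. Such a rod is a \emph{singleton}, and $\cC_h$ denotes the set of singletons. After a rod $[v,u]$ the path jumps below $v$. It cannot pass $v$ again, so each rod lies below the previous one.

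For a finite set $A=\{y_1<\dots<y_m\}$ put $\cW(A)=\prod_{i<m}W(y_{i+1}-y_i)$.

\begin{lem}\label{lem:lattice}
The probability under $\Pm_b$ that $T<\infty$ and $\gamma_h$ is the path $\omega$ with rods $[v_i,u_i]$, $1\le i\le k$, is
\begin{equation}\label{lattice}
Q(\omega)\cW(\omega)=\prod_{i=1}^{k-1}\nu_h(u_i-v_{i+1})\,W(v_i-u_{i+1}).
\end{equation}
For lattice points $y,y'\in(s,t)$ with $s,t$ on the lattice,
\begin{equation}\label{sumrule}
\sum_\zeta Q(\zeta)\,\cW(\zeta\cup\{s,t\})=W(t-s)\,G_{(s,t)}(y,y'),
\end{equation}
where $\zeta$ runs over the self-avoiding paths in $(s,t)$ from $y$ to $y'$. If $s$ or $t$ is infinite, that point and the factor $W(t-s)$ are omitted.
\end{lem}
\begin{proof}
Compute the determinant in \eqref{weight} by adding one point $a$ at a time to $A=\{c\}$. Each addition multiplies it by $G^A(a,a)$. Let $s<a<t$ be the neighbours of $a$ in $A$. The process cannot return from below $s$ without hitting $s$. Therefore
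\[
G^A(a,a)=\frac{W(a-s)W(t-a)}{W(t-s)}=\frac{\cW(A\cup\{a\})}{\cW(A)},
\]
and the same ratio appears when $a$ has only one neighbour. So the determinant is $\cW(\omega)$. Inside a rod the factors $W(h)$ cancel the upward rates, which gives \eqref{lattice}.

In the same way, the determinant of $G_{(s,t)}$ on $\zeta$ is $\cW(\zeta\cup\{s,t\})/W(t-s)$. Then \eqref{sumrule} states that the erasure in Lemma \ref{lem:erase} preserves total mass.
\end{proof}

By \eqref{sumrule}, the total weights of the possible pasts and futures of a rod $[v,u]$ with $u<b$ and $v>c$ are
\begin{align}
A_h(v,u)&=\sum_{y>u}\big(W(b-u)-W(b-y)\big)\nu_h(y-v),\label{A}\\
B_h(v,u)&=\sum_{y<v}\nu_h(u-y)\big(W(v-c)-W(y-c)\big).\label{B}
\end{align}
For singletons, apply \eqref{sumrule} to intervals that end one lattice step beyond the singleton. For $b\geq x_1>\dots>x_m\geq c$ this gives
\begin{equation}\label{single}
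\Pm_b(T<\infty,\ x_1,\dots,x_m\in\cC_h)=\frac{\nabla W(b-x_1)}{W(h)}\prod_{i<m}U_h(x_i-x_{i+1})\,\frac{\nabla W(x_m-c)}{W(h)},
\end{equation}
where
\[
U_h(t)=\frac{W(t+h)^2-W(t)W(t+2h)}{W(h)^2}.
\]
The weight \eqref{lattice} factorizes at every singleton. So $U_h$ is the renewal function of the weights $e_h(t)$ of the paths that join two singletons at distance $t$ and have no singleton in between.

Let $V_h$ be the measure with mass $h^{-1}W(h)^2U_h(t)$ at each $t\in h\Z_+$. Summation by parts gives, for $t\in h\Z_+$,
\[
V_h[0,t)=\frac1h\sum_{0\le s<t}\big(\nabla W(s)^2+\nabla W(s)\nabla W(s+h)\big)-W(t)\frac{\nabla W(t)}h .
\]
Hence, as $h\to0$, for all $t>0$,
\begin{equation}\label{V}
V_h[0,t)\longrightarrow V(t):=2\int_0^tW'(s)^2ds-W(t)W'(t)\in[0,\infty].
\end{equation}
Suppose that $V$ is finite. Then $V(0+)=0$, and integration by parts gives $dV=-W^2\,dr$. Since $r$ is not constant near $0$, we have $V(t)>0$ for $t>0$. Moreover $V_h[0,t)\le2\int_0^{t+h}(W')^2$, which grows subexponentially. By dominated convergence and integration by parts, the Laplace transforms satisfy
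\begin{equation}\label{Vhat}
\widehat V_h(\lambda)\longrightarrow\int_0^\infty e^{-\lambda t}\big(2W'(t)^2-\lambda W(t)W'(t)\big)dt=\frac1{\phi(\lambda)}.
\end{equation}

\subsection{Proofs of Theorems \ref{thm:law} and \ref{thm:cut}}

\begin{lem}\label{lem:rods}
The rods of $\gamma$ are disjoint, and points not in the same rod are visited in decreasing order. Each rod of $\gamma$ is the limit of a rod of $\gamma_h$, and no other rod of $\gamma_h$ has a limit point in it. The set $\cC$ is compact, and its points are exactly the limits of rods of $\gamma_h$ whose lengths tend to $0$. If $\cC=\emptyset$, there are finitely many rods.
\end{lem}
\begin{proof}
Let $v<u$ and $v\prec u$. By \eqref{order}, approximating points are eventually visited in increasing order, so they lie in one rod $R_h$ of $\gamma_h$. Every subsequential limit of $R_h$ is an interval containing $[v,u]$ on which $\preceq$ is $\le$. Thus $v$ and $u$ lie in a rod of $\gamma$. If $[v,u]$ is itself a rod, then $R_h\to[v,u]$ by maximality. Rods of $\gamma$ are disjoint by transitivity.

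Any other rod of $\gamma_h$ is either above $R_h$ and earlier, or below it and later. If it had a limit point in $[v,u]$, we would get $u\preceq v$, which is false. This also gives the description of $\cC$. For the same reason, no point of $[v,u]$ is a limit of points of $K\setminus[v,u]$. So $\cC$ is closed, and infinitely many rods would accumulate at a cut point.
\end{proof}

If a rod of $\gamma_h$ has bottom $v$ and the next one has bottom $y$, we call $v-y$ its \emph{drop}.

\begin{lem}\label{lem:short}
Let $I\subset(c,b)$ be compact and $\eta>0$. As $h\to0$ and then $\varepsilon\to0$, the probabilities of the following events tend to $0$:
\begin{enumerate}
\item[(a)] the first or the last rod of $\gamma_h$ has length at most $\varepsilon$;
\item[(b)] some rod with bottom in $I$ has length at most $\varepsilon$ and drop larger than $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m_h(\ell)=\int_{|y|>\ell}(|y|\wedge1)\,\Pi_h(dy)$. The function $W$ is locally Lipschitz on $(0,\infty)$. So \eqref{A} is at most $Chm_h(u-v)$ when $u$ is bounded and away from $b$. The same bound holds for \eqref{B} when $v$ is bounded and away from $c$. Next,
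\[
\beta_h(\varepsilon):=h\sum_{0\le\ell\le\varepsilon}m_h(\ell)\le\int(|y|\wedge1)\big(|y|\wedge(\varepsilon+h)\big)\Pi_h(dy),
\]
and by \eqref{nogauss} this tends to $0$ in the stated order.

The probability in (a) is at most $C\beta_h(\varepsilon)$. In (b) there are $O(1/h)$ choices for the bottom, and the part of \eqref{B} with drop larger than $\eta$ is at most $Ch\,\Pi_h(-\infty,-\eta)$. So the expected number of such rods is at most $C\beta_h(\varepsilon)\Pi_h(-\infty,-\eta)$.
\end{proof}

By (a), the points $b$ and $c$ lie in rods of $\gamma$, and $\cC$ is a compact subset of $(c,b)$. The next lemma is the key step. It compares arbitrary short rods with singletons, for which we have the exact formula \eqref{single}.

\begin{lem}\label{lem:key}
If $V=\infty$, then $\cC=\emptyset$ almost surely. If $V<\infty$, then $\cC_h\to\cC$ in probability for the Hausdorff distance, the empty set being isolated. In that case $\cC$ is nonempty with positive probability, and almost surely it is not a single point.
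\end{lem}
\begin{proof}
Fix a compact interval $I\subset(c,b)$ and a compact neighbourhood $I'\subset(c,b)$ of it. Let $0<\delta'<\delta$ be small, and put
\[
\kappa(\delta)=\inf\Big\{\frac{W'(s-c)}{W'(t-c)}:s,t\in I',\ |s-t|\le2\delta\Big\}.
\]
Then $\kappa(\delta)\to1$ as $\delta\to0$. Let $E_h(\eta)$ be the event that some rod with bottom in $I$ has drop at most $\eta$. By Lemmas \ref{lem:rods} and \ref{lem:short}(b), for every $\eta>0$,
\begin{equation}\label{E}
\Pm\big(\cC\text{ meets the interior of }I,\ E_h(\eta)\text{ fails}\big)\longrightarrow0 .
\end{equation}

On $E_h(\eta)$, let $v$ be the bottom of the first such rod and $y=v-g$ the bottom of the next one. Condition on the path up to $y$. The rest $\zeta$ of the path has weight $Q(\zeta)\cW(\zeta\cup\{v\})$, with total mass $W(v-c)-W(y-c)$. Apply \eqref{sumrule} to the interval $(v-t-h,v)$. For $t>g$, the conditional probability that $v-t\in\cC_h$ is
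\[
\frac{W(t-g+h)W(t)-W(t-g)W(t+h)}{W(h)^2}\cdot\frac{\nabla W(v-t-c)}{W(v-c)-W(y-c)}.
\]
Let $N$ be $h^{-1}W(h)^2$ times the number of singletons in $[v-\delta,v-\delta']$, and put $r_h=\nabla W/(hW)$. For $\eta<\delta'$ and small $h$, the mean value theorem gives
\[
\Em(N\mid\text{past})\ge\kappa(\delta)\sum_{\delta'\le t\le\delta}W(t)W(t-g)\,\frac hg\big(r_h(t-g)-r_h(t)\big).
\]
The terms are nonnegative, because $r_h$ is nonincreasing. The masses $\frac hg(r_h(t-g)-r_h(t))$ sum over an interval to a difference of local averages of $r_h$. So they converge weakly to $-dr$ as $g,h\to0$. Thus, uniformly over the past, as $\eta,h\to0$,
\begin{equation}\label{lower}
\Em(N\mid\text{past})\ge\kappa(\delta)\int_{\delta'}^\delta W^2\,d(-r)-o(1).
\end{equation}
The integral equals $2\int_{\delta'}^\delta(W')^2-W(\delta)W'(\delta)+W(\delta')W'(\delta')$. As $\delta'\to0$ it tends to $V(\delta)$, whether this is finite or not.

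By \eqref{single},
\begin{equation}\label{mean}
\frac{W(h)^2}h\,\Em|\cC_h\cap I'|\longrightarrow\frac1{\Pm_b(T<\infty)}\int_{I'}W'(b-s)W'(s-c)\,ds\in(0,\infty).
\end{equation}
Suppose that $V=\infty$. Comparing \eqref{lower} with \eqref{mean} and using \eqref{E}, we see that $\cC$ meets the interior of $I$ with probability at most $C/\int_{\delta'}^\delta W^2d(-r)$. Letting $\delta'\to0$ shows that $\cC=\emptyset$ almost surely.

Suppose that $V<\infty$. Condition further on the first singleton counted by $N$. By \eqref{single}, the conditional mean of $N$ is then at most $V_h[0,\delta]/\kappa(\delta)$. Together with \eqref{V} and \eqref{lower}, this gives
\begin{equation}\label{ratio}
\Pm(N>0\mid\text{past})\ge\kappa(\delta)^2\,\frac{V(\delta)-V(\delta')}{V(\delta)}-o(1).
\end{equation}
The bound is arbitrarily close to $1$ if we take $\delta$ and then $\delta'$ small. So, with probability tending to one, if $\cC$ meets the interior of $I$ then $\cC_h$ meets any prescribed neighbourhood of $I$. Conversely, all limit points of $\cC_h$ lie in $\cC$. Covering compact subsets of $(c,b)$ by finitely many short intervals proves the convergence.

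Conditioning on the first singleton in $I'$ in the same way, \eqref{mean} shows that $\Pm(\cC_h\cap I'\ne\emptyset)$ is bounded below. Finally, by \eqref{single}, the bound \eqref{ratio} also holds for the event that the highest singleton, when it lies in $I$, is followed by another at a distance in $[\delta',\delta]$. So $\cC$ is almost surely not a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Part (i) follows from Lemmas \ref{lem:rods} and \ref{lem:key}. Assume that $V<\infty$.

Let $f_h(t)$ be the weight of the initial pieces that reach their first singleton at distance $t$ below the start. Decomposing at the first singleton gives
\[
f_h*U_h=\frac{\nabla W}{W(h)},\qquad\Pm_{c+t}(T<\infty,\ \cC_h\ne\emptyset)=\Big(f_h*\frac{\nabla W}{W(h)}\Big)(t).
\]
Therefore, with sums over $h\Z_+$,
\[
h\sum_te^{-\lambda t}\,\Pm_{c+t}(T<\infty,\ \cC_h\ne\emptyset)=\frac{\big(\sum_te^{-\lambda t}\nabla W(t)\big)^2}{\widehat V_h(\lambda)}.
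\]
The numerator tends to $(\lambda/\psi(\lambda))^2$. Lemma \ref{lem:key}, \eqref{Vhat} and dominated convergence now give \eqref{cutprob}.

The Laplace transform of $U_h$ is finite for all $\lambda>0$, so $e_h$ has mass at most one. Let $\mathcal R_h$ be the range of the renewal process with step law $e_h$, started at $0$. It is the range of a compound Poisson subordinator, possibly killed, with exponent $1/\widehat V_h$. By \eqref{Vhat}, $\phi$ is the exponent of a subordinator, and $\mathcal R_h$ converges in law to its closed range $\mathcal R$; see \cite{FFM}.

Since $\sigma=0$, we have $\psi(\lambda w)/\lambda^2\to0$ as $\lambda\to\infty$, for $\operatorname{Re}w>0$. Substituting $\theta=\lambda s$ in \eqref{phi} and using Fatou's lemma gives $\phi(\lambda)/\lambda\to0$. So the drift vanishes and $\mathcal R$ has Lebesgue measure zero. By \cite[Theorem III.15]{Ber}, for every $s>0$ the set $\mathcal R\cap[0,s)$ almost surely has dimension $\liminf\log\phi(\lambda)/\log\lambda$.

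Given $x_1=\max\cC_h$, the next singletons are $x_2>\dots>x_m$ with probability
\[
\prod_{i<m}e_h(x_i-x_{i+1})\cdot\frac{\nabla W(x_m-c)}{\nabla W(x_1-c)}.
\]
Put $Z_h=x_1-\cC_h$, and fix $0<s<s'$ and $\delta>0$. Stopping at the first point of $Z_h$ in $[s,\infty)$ gives
\[
\Pm\big(Z_h\cap[0,s)\in\cdot\,,\ Z_h\cap(s,s')\ne\emptyset,\ x_1-s'>c+\delta\big)\le C\,\Pm\big(\mathcal R_h\cap[0,s)\in\cdot\,\big),
\]
with $C$ independent of small $h$. The two side conditions are open, so the inequality passes to the limit. Take all rational $s,s',\delta$. We find that almost surely, for every rational $s$ smaller than the diameter of $\cC$, the set $(\max\cC-\cC)\cap[0,s)$ has measure zero and the stated dimension. The diameter is positive on $\{\cC\neq\emptyset\}$ by Lemma \ref{lem:key}. That there are then infinitely many rods follows from the first assertion of Theorem \ref{thm:law}, proved next.
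\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
In view of Lemmas \ref{lem:rods} and \ref{lem:short}(a), the first assertions reduce to showing that $K$ is the closure of the rods. If not, some open interval in $(c,b)$ meets $K$ only in cut points, and contains at least one. As $\cC$ has measure zero, there are then a cut point $y$ and $\eta>0$ with $K\cap(y-2\eta,y)=\emptyset$. The lowest rod of $\gamma_h$ above $y-\eta$ shrinks to $y$ and eventually has drop larger than $\eta$. By Lemma \ref{lem:short}(b) this has probability zero.

For (i), take a continuous function of $k$ intervals, with compact support in the set where all lengths and gaps are positive. Evaluate it on the rods of a path with exactly $k$ rods and no other points, and set it to zero otherwise. By Lemma \ref{lem:rods}, its value at $\gamma_h$ tends to its value at $\gamma$. Now pass to the limit in \eqref{lattice}, using the vague convergence of the jump measures.

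For (ii), sum the test function over all $k$-tuples of rods that begin with the first rod and end with the last. The sum is bounded, and it converges by Lemma \ref{lem:rods}. By \eqref{sumrule}, summing \eqref{lattice} over the possible pieces between two rods $[v,u]$ and $[v',u']$ gives
\[
W(v-u')\Big(\nu_h(u-v')+\sum_{y,y'}\nu_h(u-y)\,G_{(u',v)}(y,y')\,\nu_h(y'-v')\Big).
\]
Here $u-y\ge u-v$ and $y'-v'\ge u'-v'$ are bounded below on the support of the test function, and $G$ is continuous. Vague convergence therefore gives \eqref{corr}.

Between the first and the last rod there are at most $(b-c)/\varepsilon$ rods longer than $\varepsilon$. So these factorial moment measures determine the law of the rods, and the rods determine $\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:length}}

(i) The limit $X$ is spectrally negative with $\sigma=0$. Assume that $\gamma_n/n\to\gamma$ almost surely. Hausdorff convergence gives $\limsup|\gamma_n|/n\le\operatorname{Leb}K$. The proof of Lemma \ref{lem:rods} uses only that upward steps have size one, so it applies to $\gamma_n$. Hence $\liminf|\gamma_n|/n$ is at least the total length of the rods of $\gamma$. This total is positive, and it equals $\operatorname{Leb}K$ because $\operatorname{Leb}\cC=0$.

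(ii) Let $g$ be the Green function of $S$ killed at $n$, and let $\mathfrak a$ be the potential kernel \cite{Spi}. Since $1-\chi(\theta)$ is comparable to $|\theta|^\alpha$, the kernel $\mathfrak a(y)$ is comparable to $|y|^{\alpha-1}$. Also $g(0,y)\le g(y,y)=2\mathfrak a(y-n)$.

By reversibility, the erased loops make no net contribution to the expected flow across an edge. So the expected net number of crossings of $(y,y+1)$ by $\gamma_n$ is $P(0,1)(g(0,y)-g(0,y+1))$. This is at most $\Pm(y\in\gamma_n)$. Summing over $0\le y<n$ gives the lower bound $2P(0,1)\mathfrak a(n)$.

For the upper bound we use Lawler's third moment argument \cite{Law88}, in a form based on capacity. Write $T^+$ for return times, and put $\operatorname{cap}(A)=\Pm_n(T_A<T_n^+)$ for $A\not\ni n$. For a self-avoiding path $\zeta$ from $0$ to $y$ that avoids $n$, put $w(\zeta)=P(\zeta)\Delta(\zeta)$ and $e(\zeta)=\Pm_y(T_n<T_\zeta^+)$. By Lemma \ref{lem:erase}, $\gamma_n$ begins with $\zeta$ with probability $w(\zeta)e(\zeta)$, and the weights $w(\zeta)$ of the paths ending at $y$ sum to $g(0,y)$.

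If $A\subset\zeta\setminus\{y\}$, reversibility gives
\[
\operatorname{cap}(A\cup\{y\})-\operatorname{cap}(A)=\Pm_y(T_n<T^+_{A\cup\{y\}})\,\Pm_y(T_n<T_A)\ge e(\zeta)^2 .
\]
Let $I_k=\{y:2^k\le|y-n|<2^{k+1}\}$. Add the points of $\gamma_n\cap I_k$ in the order of their visits and take expectations. This gives
\[
\sum_{\zeta\text{ ending in }I_k}w(\zeta)e(\zeta)^3\le\operatorname{cap}(I_k)\le\frac1{\min_{y\in I_k}\mathfrak a(y-n)}\le C2^{k(1-\alpha)},
\]
where the second inequality is optional stopping for $\mathfrak a(S-n)$. By H\"older's inequality,
\[
\Em|\gamma_n\cap I_k|=\sum_\zeta w(\zeta)e(\zeta)\le\Big(\sum_{y\in I_k}g(0,y)\Big)^{2/3}\big(C2^{k(1-\alpha)}\big)^{1/3}\le C2^{k(\alpha+1)/3}.
\]
Summing over $2^k\le n$ completes the proof. \qed

\end{document}
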